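# Simple Models and Self-Fulfilling Misspecification

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether misspecification can sustain itself in general equilibrium. Agents forecast with the best-fitting state-space model that has $d$ states. Their states become states of the economy, so the truth can be more complex than their model no matter how large $d$ is. I show that this regress ends when agents share a model. In every finite-state linear economy with observed shocks and no unit roots, an equilibrium is exactly a rational-expectations equilibrium once $d$ exceeds a constant times the ratio of total variance to noise variance. When shocks are hidden, the misspecification is at most of order $1/d$. Both bounds are sharp in order. When agents use different models, equilibria of bounded volatility converge to rational expectations if expectational feedback is less than one-for-one. With stronger feedback, disagreement can sustain errors of a fixed size for arbitrarily large $d$.

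## 1 Introduction

People who forecast with a model change the economy they are forecasting. If the economy has $m$ state variables and their model has $d$, outcomes depend on $m+d$ states. A larger model does not obviously help, because the truth grows with it. This regress leaves a basic question about bounded rationality open. Do the mistakes of agents with simple models disappear as their models become richer, or can agents keep generating the complexity that defeats them?

This paper answers the question for linear economies. I use the framework of Molavi (2022), in which agents adopt the $d$-state model closest to the truth in Kullback–Leibler divergence rate. Agents see endogenous variables with idiosyncratic noise. Let $S$ be the ratio of the variance of what they observe to the variance of that noise.

The main result concerns finite-state economies with observed shocks and no unit roots. If agents share a model and $d$ exceeds a constant times $S$, the equilibrium is *exactly* a rational-expectations equilibrium. The result requires neither determinacy, nor stability under learning, nor weak feedback. The threshold is not the number of states needed to describe the rational equilibrium. In one economy that number is zero, yet misspecified equilibria exist for every $d$ with $S\le 10d$.

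Two further results go beyond this case. When shocks are hidden and agents learn from endogenous variables, the divergence of their common model from the truth is at most of order $mS/d$. When agents use different models, even in an infinite-dimensional economy, equilibria of bounded volatility converge to rational expectations if feedback is less than one-for-one. This condition cannot be relaxed.

The results rest on a law of diminishing returns to complexity. The last few states of a large model explain only a small share of what the model explains, *uniformly over the process being modeled*. Uniformity is essential. Any fixed process is well approximated by large models, but the equilibrium process changes with $d$.

**Related Literature.** Molavi (2022) characterizes the best one-state models and, under a symmetry assumption, the best Markovian $d$-state models. Molavi (2019) shows that a rational equilibrium remains an equilibrium when agents can represent it. My main result is the converse.

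The regress goes back to Townsend (1983). Marcet and Sargent (1989) encounter it with autoregressive forecasting rules, and Sargent (1991) computes equilibria with ARMA rules. Chahrour and Jurado (2024) prove that the rational equilibrium of Townsend's model has infinitely many states. Adam (2005), Branch and Evans (2006), and Branch, McGough, and Zhu (2022) construct self-fulfilling misspecified equilibria for particular small families of rules. Arthur (1994) emphasizes the complexity created by diverse forecasts.

Krusell and Smith (1998) and Moll (2025) motivate low-dimensional forecasts in large economies. Schaab and Scheidegger (2026) obtain convergence of a numerical method to rational expectations conditional on vanishing approximation errors. Here the task is to prove that those errors vanish. I know of no earlier bound of this kind for state-space forecasting equilibria.

The proofs use the approximation theory of Adamjan, Arov, and Krein (1971) and Glover (1984). They borrow the frequency weighting of Latham and Anderson (1985), the unitary extensions of Clark (1972), and the operator view of linear economies in Onatski (2006). Baratchart et al. (2026) give lower bounds for the approximation problem in Theorem 1.

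**Outline.** Section 2 sets up the framework. Section 3 studies best-fitting models of any dimension. Section 4 contains the equilibrium results, and Section 5 concludes. All proofs are in the appendix.

## 2 Framework

### 2.1 Notation

I write $|\cdot|$ for the Euclidean or Frobenius norm and $\int$ for the average over the unit circle. For a matrix function $a(z)=\sum_j a_jz^j$, let $\|a\|^2=\int|a|^2$, and let $\|a\|_\infty$ be the essential supremum of its spectral norm. For a stationary process, $\|x\|^2=\mathbb E|x_t|^2$.

A square-integrable function is *causal* if $a_j=0$ for $j<0$ and *anticausal* if $a_j=0$ for $j>0$. Let $[a]_+=\sum_{j\ge0}a_jz^j$ and $[a]_-=a-[a]_+$. A function is *stable* if it is rational with no poles in the closed unit disc.

The *degree* $\deg a$ is the rank of the Hankel matrix $(a_{i+j-1})_{i,j\ge1}$. For stable $a$, it is the number of states needed to implement the filter $a(L)$, where $L$ is the lag operator. Coefficients are real unless stated otherwise.

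### 2.2 Environment

Shocks $\varepsilon_t$ are i.i.d. $\mathcal N(0,I)$. They drive exogenous public signals $f_t=h(L)\varepsilon_t$ and endogenous aggregates $x_t=a(L)\varepsilon_t$, with $a$ causal. Each agent $i$ in a continuum observes the history of

$$y^i_t=(f_t,\;x_t+v^i_t)\in\mathbb R^n.$$

The noise $v^i_t\sim\mathcal N(0,R)$ is independent across dates and agents and independent of the shocks, and $R$ is positive definite. One can think of it as the idiosyncratic part of the agent's income or price. It keeps the likelihood nondegenerate when there are fewer shocks than aggregates.

The filter $h$ is stable and has full row rank on the unit circle; it may be empty. *Shocks are observed* if $h$ is square with a stable inverse.

Agent $i$ forms a forecast $F^i_t$ of $Z^i_t=\sum_{s\ge1}J_sy^i_{t+s}$, where the $J_s$ decay geometrically. Aggregates depend on the average forecast $\bar F_t$ through

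$$A(L)x_t=B(L)\bar F_t+u(L)\varepsilon_t. \tag{1}$$

Here $A$, $B$, and $u$ are causal, $A$ and $B$ are bounded, and $A(0)=I$. Let $J(z)=\sum_sJ_sz^{-s}=(J^f,J^x)$, partitioned like $y^i_t$.

The economy is *finite* if $A$ and $B$ are polynomials, $u$ is stable, and $J$ is rational. I then let $m$ be the minimal number of states in a realization of the map $(\varepsilon,\bar F)\mapsto(f,x)$. Standard log-linearized DSGE models are finite, whether written with Euler equations or with infinite-horizon forecasts.

### 2.3 Simple Models and Their Fit

A *$d$-state model* is a Gaussian process $y_t=k(L)e_t$, where $e_t$ is i.i.d. $\mathcal N(0,I)$ and both $k$ and $w=k^{-1}$ are stable of degree at most $d$. It has a minimal representation

$$\xi_{t+1}=\Phi\xi_t+Ke_t,\qquad y_t=H\xi_t+k(0)e_t, \tag{2}$$

with $\dim\xi_t\le d$. An agent who uses the model computes $e_t=w(L)y_t$ and the state $\xi_t$ from her data.

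Let the true process have spectral density $g$, normalized so that $\int g=\mathbb E[y_ty_t']$, with $\int\operatorname{tr}(g+g^{-1})<\infty$. If it is Gaussian, the Kullback–Leibler divergence rate of the model is

$$\operatorname{KLDR}(w)=\tfrac12\|w(L)y\|^2-\log|\det w(0)|-\tfrac n2-\tfrac12\int\log\det g. \tag{3}$$

For a non-Gaussian truth with finite entropy rate, only an additive constant changes. Let $\kappa(d)$ be the infimum of (3) over $d$-state models. A model that attains it is *pseudo-true*.

This is the class that Molavi (2022) describes through autocovariances, restricted to nonsingular spectra. His main definition also makes state and observation noise independent, which gives a smaller class. Theorems 3, 4(a), and 5 hold for that class too, with different constants, as the appendix explains.

### 2.4 Equilibrium

Agents form finitely many groups, each with its own dimension and model. A $d$-state model produces forecasts $F^i_t=\pi(L)y^i_t$, where $\pi=(\pi^f,\pi^x)$ is stable of degree at most $d$. Noise averages out, so $\bar F_t=\bar\pi(L)(f_t,x_t)$, where $\bar\pi$ is the population average of these filters.

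**Definition 1.** An *equilibrium* consists of a causal $a$ and a model for each group such that (1) holds, $I-B(0)\bar\pi^x(0)$ is invertible, and each model is pseudo-true for the resulting process $y^i$. It is a *$d$-state equilibrium* if all agents use the same pseudo-true $d$-state model.

The invertibility condition says that beliefs and history determine current outcomes. A *rational-expectations equilibrium* (REE) is a causal $a$ that satisfies (1) when forecasts are true conditional expectations. Finally, let

$$S=\frac{\|y^i\|^2}{\lambda_{\min}(R)}\ge1,\qquad \operatorname{SNR}=\mathbb E[x_t'R^{-1}x_t]\le S.$$

## 3 Pseudo-True Models of Any Dimension

### 3.1 Diminishing Returns

The first result says that removing a small fraction of the states of any filter causes a proportionally small squared error.

**Theorem 1 (compression).** *Let $a$ be stable of degree at most $D$, and let $q$ be the smaller of its numbers of rows and columns. For every $0\le d\le D$, there is a stable $\hat a$ of degree at most $d$ such that*

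$$\|a-\hat a\|^2\le 10\,q\,\frac{D-d}{d+1}\,\|a\|^2 .$$

The theorem places no condition on the poles of $a$ or on the singular values of its Hankel matrix. Consider the pure delay $a=z^D$. All its states look equally important, and dropping the last lag loses everything. A suitable filter with $D-1$ states nevertheless loses only a share of order $1/D$, by giving up a narrow band of frequencies.

The next result applies to processes that need not have finitely many states.

**Theorem 2 (diminishing returns).** *If $\int\operatorname{tr}(g+g^{-1})\le\Lambda$, then for all $d,r\ge1$,*

$$\kappa(d)-\kappa(d+r)\le C\,(r^2/d)^{1/3},$$

*where $C$ depends only on $n$ and $\Lambda$.*

An agent with a large model may be far from the truth, but no slightly larger model does appreciably better.

### 3.2 Matched Moments

Molavi (2022) shows that agents perceive variances correctly in the cases he solves. The usual orthogonality conditions of prediction-error estimation extend this property to all cases.

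**Proposition 1.** *Under any pseudo-true $d$-state model, $y_t$ and the agent's time-$t$ forecasts at all horizons have the same joint second moments as under the true process.*

## 4 Equilibrium Implications

### 4.1 The Cost of the Infinite Regress

I begin with arbitrary public information. Agents may have to infer shocks from noisy observations of aggregates that depend on the forecasts of others.

**Theorem 3.** *In any finite economy, every $d$-state equilibrium with $d\ge m$ satisfies*

$$\operatorname{KLDR}\le\frac{10\,n\,m}{d-m+1}\operatorname{SNR}.$$

The economy stays at most $m$ states ahead of the agents, and that lead becomes worthless as $d$ grows. No restriction on the strength of feedback is needed. By Lemma 2 in the appendix, when volatility is bounded, the mean-squared gap between subjective and true conditional expectations is also of order at most $1/d$.

### 4.2 Equivalence with Rational Expectations

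A finite economy has *no unit roots* if $\det(A-BJ^x)$ does not vanish on the unit circle. Such an economy may have one REE, many, or none.

**Theorem 4 (equivalence).** *Consider a finite economy with observed shocks and no unit roots. There is a constant $C$, independent of $R$, such that:*

*(a) every $d$-state equilibrium with $d\ge CS$ is an REE, and the agents' model is the true process;*

*(b) every REE is a $d$-state equilibrium for every $d\ge C$.*

To see the logic, suppose the economy is at distance $\delta$ from an REE. Agents could spend a fixed number of states on that REE and the rest on the deviation from it. By Theorem 1, their systematic forecast errors are then at most of order $\delta\sqrt{S/d}$. But a deviation of size $\delta$ can only be sustained by systematic errors of order $\delta$. For large $d$, these two facts force $\delta=0$.

The ratio $S$ is endogenous. It is a constant if noise scales with volatility, that is, if $R=\tau\|(f,x)\|^2I$ for a fixed $\tau>0$. For fixed $R$, the following analogue of Shiller's (1981) variance bound controls it.

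**Proposition 2 (volatility bound).** *Suppose $A=I$ and $\beta\equiv\|B\|_\infty\|J^x\|_\infty<1$. Then every equilibrium, whatever the dimensions of agents' models, satisfies*

$$\|x\|\le\frac{\|u\|+\|B\|_\infty\|J^f\|_\infty\|h\|+\beta\sqrt{\operatorname{tr}R}}{1-\beta}.$$

These assumptions also rule out unit roots. With observed shocks, they make the REE the fixed point of a contraction. Theorem 4 therefore gives:

**Corollary 1.** *Suppose in addition that the economy is finite and shocks are observed. For all sufficiently large $d$, a $d$-state equilibrium exists, is unique, and is the REE.*

After a linear change of variables, the corollary covers every finite economy $x_t=M\bar E_tx_{t+1}+u(L)\varepsilon_t$ in which $M$ has spectral radius below one, where $\bar E_t$ denotes the average forecast. Present-value asset pricing and the determinate three-equation New Keynesian model take this form.

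One might expect agents to become rational as soon as they can represent the REE. The following example shows otherwise.

**Example 1 (sharpness).** Let $f_t=\varepsilon_t$ be scalar, and let

$$x_{1t}=\bar E_{t-1}x_{1t}+\bar E_tx_{2,t+1},\qquad x_{2t}=\bar E_{t-2}x_{1,t-1}.$$

This economy has $m=2$ and no unit roots. Its unique REE is $x=0$, which needs no states.

Fix any $d\ge1$. Set $R=\operatorname{diag}(\sigma^2,1)$ with $\sigma^2=1/(4d)$, and let $c^2=1/(8d^2)$. Then

$$x_{1t}=c\,\varepsilon_{t-d},\qquad x_{2t}=c\,\varepsilon_{t-d-1}$$

is a $d$-state equilibrium. Agents spend all their states on $x_1$ and treat $x_2$ as unpredictable. In this equilibrium $S\le10d$ and $\operatorname{KLDR}\ge\operatorname{SNR}/(15d)>0$. The rate in Theorem 3 and the dependence on $S$ in Theorem 4 are therefore sharp up to constants.

### 4.3 Disagreement

When agents use different models, each faces the states of all the others, and the economy's lead is no longer small. Theorem 2 still applies, and it does not require a finite economy. The next result therefore also covers economies whose response to forecasts runs through an infinite-dimensional state, such as a wealth distribution.

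**Theorem 5.** *Suppose shocks are observed, $A=I$, and for some $\beta<1$,*

$$\tfrac12\big(J^xB+(J^xB)^*\big)\preceq\beta I\quad\text{on the unit circle.}$$

*Then there is a unique REE $x^*$. For fixed $R$ and any $V,\delta>0$, there is a $d$ such that every equilibrium with $\|x\|\le V$ and all dimensions at least $d$ satisfies $\|x-x^*\|\le\delta$.*

The dimension $d$ does not depend on the number of groups. Under the assumptions of Proposition 2, the volatility restriction is automatic. Negative feedback may be arbitrarily strong, but the bound on positive feedback cannot be raised.

**Example 2 (self-fulfilling complexity).** Let $\alpha=p/q>1$ for positive integers $p,q$. Consider $p$ markets of the kind studied by Muth (1961):

$$x_t=\alpha\bar E_{t-1}x_t+\varepsilon_t\in\mathbb R^p,\qquad f_t=\varepsilon_t,\qquad R=I.$$

The unique REE is $x_t=\varepsilon_t$. Yet for every $c$ and every integer $T\ge1$,

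$$x_t=\varepsilon_t+c\,\varepsilon_{t-T}$$

is an equilibrium in which all agents have dimension $d=qT$. Each agent tracks $q$ markets, and different agents track different ones. Every agent has

$$\operatorname{KLDR}=\tfrac{p-q}{2}\log(1+c^2).$$

Neither this error nor $S$ depends on $d$. By Theorem 4, the same outcome is impossible for $c\neq0$ and large $d$ if agents share a model.

## 5 Conclusion

Rational expectations can be derived from statistical fit in a broad class of linear economies. Agents need not know the structure of the economy or the right state variables. It is enough that they share a best-fitting model with sufficiently many states. The number required can be large when some variables are observed precisely, and no number need suffice when agents disagree and feedback is strong.

Three questions remain. I have not proved that equilibria exist when $d$ is too small to represent an REE, so Theorems 3 and 5 restrict whichever equilibria do exist. Under disagreement I prove convergence, and I do not know whether it becomes exact at a finite $d$. Finally, the results concern equilibria and not the learning paths that might lead to them.

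## Appendix: Proofs

### Preliminaries

I use three standard facts.

**(F1)** A square-integrable function $a$ has degree at most $d$ if and only if $[a]_+=a_0+zH(I-z\Phi)^{-1}K$ for a $d\times d$ matrix $\Phi$ with spectral radius below one. Degree is subadditive under sums, stacking, and products of stable functions. Multiplying on either side by a bounded anticausal function does not increase it. All this also holds for complex coefficients.

**(F2)** A rational function of degree $d$ that is bounded, Hermitian, and positive definite on the circle can be factored both as $kk^*$ and as $\tilde k^*\tilde k$. The factors and their inverses are stable of degree $d$.

**(F3)** (Adamjan, Arov, and Krein 1971; Glover 1984.) Let $a$ be real and rational with no poles on the circle, and let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of its Hankel matrix. The minimum of $\|a-c\|_\infty$ over bounded, possibly complex $c$ of degree at most $d$ equals $\sigma_{d+1}$, and a real rational $c$ attains it. If $a$ is stable, some real stable $c$ of degree at most $d$ satisfies $\|a-c\|_\infty\le2\sum_{j>d}\sigma_j$.

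Formula (3) makes sense for every stable $w$ with $\det w(0)\ne0$, and

$$\deg w\le d\ \Longrightarrow\ \kappa(d)\le\operatorname{KLDR}(w). \tag{4}$$

Indeed, factor $w^*w+\tau I=w_\tau^*w_\tau$ by (F2). Then $w_\tau$ defines a $d$-state model, and Jensen's formula gives $\log|\det w_\tau(0)|\ge\int\log|\det w|\ge\log|\det w(0)|$. Now let $\tau\to0$.

Let $y_t=\Psi(L)\eta_t$ be the true Wold representation, with $\mathbb E[\eta_t\eta_t']=I$. Then $\det\Psi$ has no zeros in the open disc, and $\log|\det\Psi(0)|=\frac12\int\log\det g$. With $\Omega=w\Psi$,

$$2\operatorname{KLDR}(w)=\|\Omega-\Omega(0)\|^2+\sum_{l=1}^n\big(s_l^2-1-\log s_l^2\big), \tag{5}$$

where the $s_l$ are the singular values of $\Omega(0)$. A bound on the KLDR therefore bounds both $\|w(L)y\|=\|\Omega\|$ and $|\Omega(0)^{-1}|$.

In the environment of Section 2.2, the Schur complement of $hh^*$ in $g$ is at least $R$. Block inversion gives

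$$\int\operatorname{tr}(g+g^{-1})\le C(h,R)\,(1+\|x\|^2). \tag{6}$$

Below, $C$ denotes a constant that may change from line to line.

### Proof of Theorem 1

Assume $a\ne0$ and $d<D$. After transposing if necessary, $a$ has $q$ columns. Let $E(j)$ be the minimum of $\|a-b\|^2$ over *complex* causal $b$ of degree at most $j$. It is attained, because the degree constraint is preserved under weak limits. The main step is to show that

$$E(j-1)-E(j)\le c_0\,q\,\|a\|^2/j,\qquad c_0=2(1+\sqrt2)<5. \tag{7}$$

Let $b$ attain $E(j)$. If $\deg b<j$, then (7) is trivial. Otherwise, write $b=b_0+HG$ in minimal form, where $G=z(I-z\Phi)^{-1}K$ has $j$ linearly independent rows.

*Step 1: a function with a narrow peak.* Let $\mu=4|b|(|b|+|a-b|)$. Multiples of $b$ are admissible, so $\|b\|^2+\|a-b\|^2=\|a\|^2$. Hence

$$\int\mu\le4\|b\|^2+4\|b\|\|a-b\|\le c_0\|a\|^2.$$

Change the state basis so that $\int GG^*\mu=I$. Then $\int|G|^2\mu=j$, so $\sigma\equiv\|G\|_\infty$ satisfies $q\sigma^2\int\mu\ge j$.

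Choose $\zeta$ on the circle and unit vectors $\alpha,\gamma$ with $G(\zeta)\alpha=\sigma\gamma$. Define the row vector $\psi=\sigma^{-1}\gamma^*G$ and the scalar $s=\psi\alpha$. On the circle $|s|\le|\psi|\le1$, and

$$s(0)=0,\qquad s(\zeta)=1,\qquad\int|\psi|^2\mu=\sigma^{-2}\le c_0q\|a\|^2/j. \tag{8}$$

*Step 2: first-order conditions.* For complex $t$, let

$$b^{(t)}=b(I-t\alpha\psi)^{-1}=b+\frac{t\,b\alpha\psi}{1-ts},\qquad\Phi_t=\Phi+t\sigma^{-1}K\alpha\gamma^*.$$

Since $G(I-t\alpha\psi)^{-1}=z(I-z\Phi_t)^{-1}K$,

$$b^{(t)}=b_0+(H+t\sigma^{-1}b_0\alpha\gamma^*)\,z(I-z\Phi_t)^{-1}K.$$

For $|t|<1$, this function is stable of degree at most $j$. By (F1), so is $[(1+t\bar s)b]_+$. The optimality of $b$ thus implies

$$\langle a-b,\,b\alpha\psi\rangle=\langle a-b,\,\bar sb\rangle=0. \tag{9}$$

*Step 3: removing a state.* On the circle, define

$$\tilde b=(1-\bar s)\,b^{(1)}=b-\bar sb+U\,b\alpha\psi,\qquad U=\frac{1-\bar s}{1-s}.$$

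This rational function is bounded on the circle because $|U|=1$. I claim that $\deg\tilde b\le j-1$.

We have $\det(I-z\Phi_1)=(1-s(z))\det(I-z\Phi)$. By (8) and the maximum principle, all eigenvalues of $\Phi_1$ lie in the closed disc, and at least one lies on the circle. Hence $b^{(1)}=b^{\mathrm s}+b^{\mathrm c}$, where $b^{\mathrm s}$ is stable of degree at most $j-1$, and $b^{\mathrm c}$ is finite at infinity with poles only on the circle.

The rational extension of $\bar s$ has poles only inside the disc. The function $(1-\bar s)b^{\mathrm c}=\tilde b-(1-\bar s)b^{\mathrm s}$ is bounded on the circle. It therefore has no poles in $|z|\ge1$, including infinity, and so it is anticausal. Thus $\deg\tilde b=\deg((1-\bar s)b^{\mathrm s})\le j-1$ by (F1).

*Step 4: the cost.* The triangle with vertices $0,1,s$ has area $\frac12|\operatorname{Im}s|\le\frac12|s||1-s|$. Hence $|U-1|\le2|\psi|$. Also $|\tilde b-b|\le2|b||\psi|$. By (9),

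$$\|a-\tilde b\|^2=E(j)-2\operatorname{Re}\langle a-b,(U-1)b\alpha\psi\rangle+\|\tilde b-b\|^2\le E(j)+\int|\psi|^2\mu.$$

Since $E(j-1)\le\|a-[\tilde b]_+\|^2\le\|a-\tilde b\|^2$, inequality (7) follows from (8). Summing over $j$ and using $E(D)=0$ gives

$$E(d)\le c_0\,q\,\frac{D-d}{d+1}\,\|a\|^2.$$

*Step 5: real coefficients.* Let $b$ attain $E(d)$, let $\rho=a-b$, and let $\check\rho$ be $\rho$ with conjugated coefficients. For $\tau>0$, use (F2) to write

$$\rho^*\rho+\check\rho^*\check\rho+\tau I=W^*W,$$

where $W$ and $W^{-1}$ are real, rational, bounded, and anticausal. Then $\|aW^{-1}-bW^{-1}\|_\infty\le1$ and $\deg(bW^{-1})\le d$.

By (F3), some real $c$ of degree at most $d$ satisfies $\|aW^{-1}-c\|_\infty\le1$. The function $\hat a=[cW]_+$ is real and stable of degree at most $d$, and

$$\|a-\hat a\|^2\le\|(aW^{-1}-c)W\|^2\le\|W\|^2=2E(d)+q\tau.$$

Since $2c_0<10$, a small $\tau$ completes the proof. ∎

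### Proof of Theorem 2

Constants depend only on $n$ and $\Lambda$. Let $N=r+3n$ and $\tau=(N^2/d)^{1/3}$. It suffices to show that $\kappa(d)\le\kappa(d+r)+C\tau$. Since $0\le\kappa(\cdot)\le\operatorname{KLDR}(I)\le\Lambda$, I may assume that $\tau$ is smaller than any given constant. In particular, $N\le d$.

*Step 1: bounding the filter.* Take a $(d+r)$-state model $w_1$ with $\operatorname{KLDR}(w_1)\le\kappa(d+r)+\tau$. Add $\tau^2I$ to its spectral density, and let $w$ be the filter of the resulting $(d+r)$-state model. Then $w^*w\preceq w_1^*w_1$ and $\|w\|_\infty\le1/\tau$. Using $\log(1+x^2)\le x$ for $x\ge0$,

$$\log\frac{|\det w_1(0)|}{|\det w(0)|}=\tfrac12\int\log\det(I+\tau^2w_1^*w_1)\le\tfrac{n\tau}2\int|w_1|\le\tfrac{n\tau}2\|w_1(L)y\|\sqrt\Lambda\le C\tau.$$

Thus $\operatorname{KLDR}(w)\le\kappa(d+r)+C\tau$. If $\deg w\le d$, the proof is complete, so assume $d<\deg w\le d+r$.

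*Step 2: finding a crowded frequency.* For anticausal $\mathbb C^n$-valued $v$, let $\mathcal H_wv$ be the part of $wv$ with strictly positive indices. The matrix of $\mathcal H_w$ is the Hankel matrix of $w$, so $\mathcal M=(\ker\mathcal H_w)^\perp$ has dimension $\deg w$.

The kernel is invariant under multiplication by $z^{-1}$. Hence $\mathcal M$ is invariant under the adjoint map $v\mapsto z(v-v_0)$. On $\mathcal M_0=\{v\in\mathcal M:v_0=0\}$, which has codimension at most $n$ in $\mathcal M$, this map is the isometry $v\mapsto zv$. Extend the isometry to a unitary operator on $\mathcal M$.

Some $N$ eigenvalues of this operator lie in an arc of length at most $2\pi N/d$. Let $\zeta$ be its midpoint. Intersecting the span of the corresponding eigenvectors with $\mathcal M_0$ gives a subspace $\mathcal V$ such that

$$\dim\mathcal V\ge r+2n,\qquad\|(z-\zeta)v\|\le(\pi N/d)\|v\|\quad\text{for }v\in\mathcal V.$$

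*Step 3: giving up that frequency.* Let $\rho=1-\tau$ and

$$\omega(z)=\rho^2\frac{(1-\bar\zeta z)(1-\zeta z)}{(1-\rho\bar\zeta z)(1-\rho\zeta z)}.$$

This function is real and stable, and $|\omega|\le\min\{1,|z-\zeta|/\tau\}$ on the circle. Hence $\mathcal H_{\omega w}$ has norm at most $\pi N/(d\tau^2)$ on $\mathcal V$.

For $v\in\ker\mathcal H_w$, we have $\mathcal H_{\omega w}v=\mathcal H_{\omega I}(wv)$, and $\mathcal H_{\omega I}$ has rank at most $2n$. So $\mathcal H_{\omega w}$ vanishes on a subspace $\mathcal N$ of codimension at most $2n$ in $\ker\mathcal H_w$. The orthogonal sum $\mathcal N\oplus\mathcal V$ has codimension at most $d$. Therefore $\sigma_{d+1}(\omega w)\le\pi N/(d\tau^2)$.

Since $\deg(\omega w)\le d+N$, (F3) gives a stable $\hat w$ of degree at most $d$ with

$$\|\hat w-\omega w\|_\infty\le2\pi N^2/(d\tau^2)=2\pi\tau.$$

It follows that $\|\hat w(L)y\|\le\|w(L)y\|+C\tau$.

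The matrix $\Psi(0)$ and its inverse are bounded, because $|\Psi(0)|^2\le\Lambda$ and $\int\log\det g\ge-\Lambda$. By (5), so are $w(0)$, its inverse, and $\|w(L)y\|$. Since $\omega(0)=(1-\tau)^2$, we get $|\hat w(0)-w(0)|\le C\tau$. Hence $\operatorname{KLDR}(\hat w)\le\operatorname{KLDR}(w)+C\tau$, and (4) completes the proof. ∎

### Proof of Proposition 1

Let $\xi_t$ and $e_t$ be computed from the data as in (2). For small matrices $X$ and $Y$, the process $(I+X)e_t+Y\xi_t$ is the output of a stable filter of degree at most $d$. By (4), $X=0$ and $Y=0$ minimize

$$\tfrac12\|(I+X)e+Y\xi\|^2-\log|\det(I+X)|.$$

Thus $\mathbb E[e_te_t']=I$ and $\mathbb E[e_t\xi_t']=0$, as under the model. Under both laws, the variance of $\xi_t$ is then the unique solution of $P=\Phi P\Phi'+KK'$. The observable and all time-$t$ forecasts are linear functions of $(\xi_t,e_t)$. ∎

### Proof of Theorem 3

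**Lemma 1.** *If $\hat a$ is stable and the stacked function $(h;\hat a)$ has degree at most $d$, then $\kappa(d)\le\frac12\|R^{-1/2}(a-\hat a)\|^2$.*

*Proof.* The density $\hat g=(h;\hat a)(h;\hat a)^*+\operatorname{diag}(0,R)$ defines a $d$-state model by (F1) and (F2). Its KLDR is

$$\tfrac12\int\big[\operatorname{tr}(\hat g^{-1}g)-n-\log\det(\hat g^{-1}g)\big].$$

At each $z$, the integrand is the Kullback–Leibler divergence between the circular complex Gaussian vectors $(h\varepsilon,a\varepsilon+v)$ and $(h\varepsilon,\hat a\varepsilon+v)$. By the data-processing inequality, it is at most the divergence between $(\varepsilon,a\varepsilon+v)$ and $(\varepsilon,\hat a\varepsilon+v)$. The latter equals $|R^{-1/2}(a-\hat a)|^2$. ∎

In a $d$-state equilibrium, $(A-B\pi^x)a=B\pi^fh+u$. This equation has a unique power-series solution because $I-B(0)\pi^x(0)$ is invertible. For the same reason, an $m$-state realization of the economy and a $d$-state realization of $\pi$ can be solved jointly for current outcomes. The resulting system has $m+d$ states, and its transfer function solves the equation. Hence

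$$\deg a\le m+d. \tag{10}$$

Apply Theorem 1 to $R^{-1/2}a$, reducing its degree from $d+m$ to $d-m$. This gives $\hat a$ with

$$\|R^{-1/2}(a-\hat a)\|^2\le\frac{20\,n\,m}{d-m+1}\operatorname{SNR}.$$

Since $\deg h\le m$, Lemma 1 applies and proves the theorem. ∎

### Proof of Theorem 4

I first show that a good fit implies good forecasts at all horizons. Fix $\rho<1$ such that $|J_s|\le C\rho^s$.

**Lemma 2.** *Suppose a model has $\operatorname{KLDR}\le\bar\kappa$. Then $Z^i_t-F^i_t=\sum_{j\ge1}c_je_{t+j}$, where $\|e\|\le C$ and $|c_j|\le C\|y^i\|\rho^j$. Moreover,*

$$\|F^i_t-\mathbb E_tZ^i_t\|^2\le C\|y^i\|^2\operatorname{KLDR},$$

*where $\mathbb E_t$ is the true expectation given the agent's history. The constant depends only on $n$, $J$, and $\bar\kappa$.*

*Proof.* Since $y^i=k(L)e$, the expansion holds with $c_j=\sum_{l\ge0}J_{j+l}k_l$.

Fix $\bar\rho\in(\rho,1)$. By (5), $\|\Omega\|\le C$ and $|\det\Omega(0)|\ge1/C$. In addition, $\det\Omega$ has no zeros in the open disc. By the theorems of Montel and Hurwitz, the functions with these three properties form a compact family under locally uniform convergence. Hence $|\Omega^{-1}|\le C$ on $|z|\le\bar\rho$.

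It follows that $k=\Psi\Omega^{-1}$ is bounded by $C\|y^i\|$ on that disc. Cauchy's estimate gives $|k_l|\le C\|y^i\|\bar\rho^{-l}$, which yields the bound on $c_j$. Finally, for every $j\ge1$, (5) gives $\|\mathbb E_te_{t+j}\|^2\le\|\Omega-\Omega(0)\|^2\le2\operatorname{KLDR}$. Summing over $j$ proves the last claim. ∎

*Step 1: rational equilibria have bounded degree.* When shocks are observed, $\mathbb E_tZ^i_t=[J^fh+J^xa]_+(L)\varepsilon_t$. So $a$ is an REE if and only if $\mathcal Ta=\tilde u$, where

$$\mathcal Ta=Aa-B[J^xa]_+,\qquad\tilde u=u+B[J^fh]_+.$$

For every causal $a$,

$$(A-BJ^x)a=\mathcal Ta-B[J^xa]_-. \tag{11}$$

Because $J$ is rational, the map $a\mapsto[J^xa]_-$ takes values in a fixed finite-dimensional space of rational functions. By (11), all solutions of $\mathcal Ta_0=\tilde u$ or $\mathcal Ta_0=0$ also lie in a fixed finite-dimensional space of rational functions. Hence there is an $m_*$ such that $\deg(h;a_0)\le m_*$ for all of them.

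In any REE, the true process of $y^i$ is therefore an $m_*$-state model. Its forecasts have $\pi^x=0$, so the invertibility condition holds. This proves part (b).

*Step 2: an error bound.* The absence of unit roots and (11) give $\|a\|\le C\|\mathcal Ta\|+C\|[J^xa]_-\|$. An operator that is bounded below up to a finite-rank term has closed range, so $\mathcal T$ has closed range. I claim that for every causal $a$, one of the solutions $a_0$ from Step 1 satisfies

$$\|a-a_0\|\le C\|\mathcal Ta-\tilde u\|. \tag{12}$$

If an REE exists, take the nearest one and apply the open mapping theorem. Otherwise, $\tilde u$ is at a distance $\delta_0>0$ from the range. Then the projection $a_0$ of $a$ on $\ker\mathcal T$ satisfies

$$\|a-a_0\|\le C\|\mathcal Ta\|\le C(1+\|\tilde u\|/\delta_0)\|\mathcal Ta-\tilde u\|.$$

*Step 3: compressing the deviation.* Consider a $d$-state equilibrium with $d\ge C_0S$. For $C_0$ large, $d\ge2m_*$, and Theorem 3 gives $\operatorname{KLDR}\le1$. Choose $a_0$ as in (12).

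By (10), $\deg(a-a_0)\le d+m+m_*$. Theorem 1 gives a stable $b$ of degree at most $d-m_*$ with

$$\|a-a_0-b\|^2\le10n\,\frac{m+2m_*}{d-m_*+1}\,\|a-a_0\|^2.$$

The function $(h;a_0+b)$ has degree at most $d$. Lemma 1 therefore gives

$$\operatorname{KLDR}\le\frac{C\,\|a-a_0\|^2}{d\,\lambda_{\min}(R)}. \tag{13}$$

By (1), $(\mathcal Ta-\tilde u)(L)\varepsilon_t=B(L)(\bar F_t-\mathbb E_tZ^i_t)$. Averaging out idiosyncratic noise cannot increase a second moment. So (12), Lemma 2, and (13) imply

$$\|a-a_0\|^2\le C\|\mathcal Ta-\tilde u\|^2\le C\|y^i\|^2\operatorname{KLDR}\le C_1\frac Sd\|a-a_0\|^2.$$

The constant $C_1$ does not depend on $R$, $d$, or the equilibrium. If $C_0>C_1$, every term in this chain is zero. Thus $a$ is an REE and $\operatorname{KLDR}=0$. ∎

### Proof of Proposition 2

Consider an agent's forecast of $\sum_sJ^x_s(x_{t+s}+v^i_{t+s})$. Under her model it is a conditional expectation. Its subjective norm is thus at most $\|J^x\|_\infty$ times the subjective norm of $x_t+v^i_t$. By Proposition 1, both subjective norms equal the true ones. The same argument applies to $f$, so

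$$\|F^i\|\le\|J^f\|_\infty\|h\|+\|J^x\|_\infty\big(\|x\|+\sqrt{\operatorname{tr}R}\big).$$

The average forecast obeys the same bound. Substitute it into $\|x\|\le\|B\|_\infty\|\bar F\|+\|u\|$ and rearrange. ∎

### Proof of Theorem 5

An REE corresponds to a causal solution $\phi$ of

$$\phi-[J^xB\phi]_+=[J^fh+J^xu]_+,$$

with forecast $F^*_t=\phi(L)\varepsilon_t$. The operator on the left is bounded and coercive with constant $1-\beta$. The Lax–Milgram theorem gives a unique solution.

Consider equilibria with $\|x\|\le V$ and all dimensions $d_i\ge d$. Let $o(1)$ denote a term that vanishes uniformly over them as $d\to\infty$. By (6), Theorem 2 applies with a common $\Lambda$, and every agent's KLDR is at most $\Lambda$. Lemma 2 then bounds $\|e\|$ and $\|F^i\|$ uniformly.

Fix $j\ge1$, and let $\chi_t$ be a coordinate of $F^i_{t-j}$ or $f_{t-j}$. For any vector $\gamma$, the process $e_t-\gamma\chi_t$ is the output of a stable filter with at most $d_i+j$ states and the same value at zero as $w$. Minimizing over $\gamma$ and using (4),

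$$|\mathbb E[e_t\chi_t]|^2\le2\|\chi\|^2\big(\kappa(d_i)-\kappa(d_i+j)\big)=o(1).$$

Let $\Delta^i=F^i-F^*$. Since shocks are observed, $F^*_t$ is a mean-square limit of fixed finite combinations of $f_t,f_{t-1},\dots$. Hence $\mathbb E[e_{t+j}(\Delta^i_t)']=o(1)$ for every $j\ge1$. The geometric bound in Lemma 2 now gives

$$\mathbb E[(Z^i_t-F^i_t)'\Delta^i_t]=o(1).$$

Let $\bar\Delta=\bar F-F^*$, so that $x-x^*=B(L)\bar\Delta$. Then $Z^i_t-F^*_t$ equals $(J^xB)(L)\bar\Delta_t$ plus terms that involve only shocks and noise dated after $t$. Those terms are orthogonal to $\Delta^i_t$. Therefore

$$\|\Delta^i\|^2=\mathbb E\big[((J^xB)(L)\bar\Delta_t)'\Delta^i_t\big]+o(1).$$

Average over agents and apply Jensen's inequality and the feedback condition. This gives $\|\bar\Delta\|^2\le\beta\|\bar\Delta\|^2+o(1)$. Hence $\|x-x^*\|\le\|B\|_\infty\|\bar\Delta\|=o(1)$. ∎

### Models with Independent State and Observation Noise

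Every nondegenerate model of dimension $d$ under Molavi's main definition is a $d$-state model in my sense. Conversely, take a $(d-n)$-state model in my sense, use $(\xi_t,e_t)$ as the latent state, and add small independent state noise. This gives members of his class of dimension $d$ whose spectral densities converge uniformly to the original one.

A best-fitting member of his class thus has $\operatorname{KLDR}\le\kappa(d-n)$. The proofs of Theorems 3, 4(a), and 5 use optimality only through the inequality $\operatorname{KLDR}\le\kappa(d)$. They go through when the comparison models have $n$ fewer states, which requires $d\ge m+n$ in Theorem 3.

### Verification of the Examples

For any $d$-state model and any $T\ge1$, let $Y=(y_t,\dots,y_{t+T-1})$. Then

$$\operatorname{KLDR}+\tfrac12\int\log\det g\ \ge\ \frac1{2T}\log\det\operatorname{Var}(Y\mid\xi_t). \tag{14}$$

To see this, write $(e_t,\dots,e_{t+T-1})=WY+G\xi_t$, where $W$ is block triangular with $w(0)$ on the diagonal. With $\Sigma=\operatorname{Var}(Y\mid\xi_t)$,

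$$T\|e\|^2\ge\operatorname{tr}(W\Sigma W')\ge nT+\log\det(W\Sigma W').$$

Substituting into (3) gives (14).

**Example 1.** Direct calculation gives $\det(A-BJ^x)=-1$. Under rational expectations, $x_{1t}=2\mathbb E_{t-1}x_{1t}$, so $x=0$.

In the proposed model, $\varepsilon_t$ is white noise and $x_{1t}=c\varepsilon_{t-d}$. The observation of $x_{2t}$ is independent white noise with variance $1+c^2$. This model has $d$ states, its forecasts generate the stated process, and its KLDR is $\frac12\log(1+c^2)$. It remains to prove that it is pseudo-true.

Let $\gamma_1=c^2/(c^2+\sigma^2)$ and $\gamma_2=c^2/(c^2+1)$. The parameter values give $\gamma_1\le1/(2d)$ and $2d\gamma_2\le\gamma_1$. For an arbitrary $d$-state model, let $p_j$ be the share of the variance of $\varepsilon_{t-j}$ explained by $\xi_t$.

The coordinates of $y_t$ are uncorrelated, and $\det(I-X)\ge1-\operatorname{tr}X$ whenever $0\preceq X\preceq I$. Hence

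$$\det\operatorname{Var}(y_t\mid\xi_t)\ge(1-\gamma_1p_d-\gamma_2p_{d+1})\det\operatorname{Var}(y_t).$$

For the proposed model, the left side of (14) is $\frac12\log[(1-\gamma_1)\det\operatorname{Var}(y_t)]$. By (14) with $T=1$, it suffices to show that $p_{d+1}\le2d(1-p_d)$.

Any linear combination of $y_t$ is the sum of a past variable and an independent new one. The past variable accounts for at most a share $\gamma_1$ of the variance, and conditioning on $\xi_t$ can only lower that share. Given $\xi_t$, observing $y_t$ therefore removes at most a share $\gamma_1$ of the remaining variance of $\varepsilon_{t-j}$, for $j\ge1$. Since $\xi_{t+1}$ is a function of $(\xi_t,y_t)$,

$$1-p_{j+1}\ge(1-\gamma_1)(1-p_j).$$

Because $(1-\gamma_1)^d\ge\frac12$, we get $1-p_j\le2(1-p_d)$ for $j\le d$. Bessel's inequality gives $\sum_jp_j\le d$. Thus

$$p_{d+1}\le\sum_{j\le d}(1-p_j)\le2d(1-p_d),$$

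as required. Finally, $S=(2+2c^2+\sigma^2)/\sigma^2\le10d$, $\operatorname{SNR}=(4d+1)c^2$, and $\frac12\log(1+c^2)\ge c^2/3$.

**Example 2.** Arrange the markets in a circle. Form $p$ equal groups, one for each set of $q$ consecutive markets. Each group models $\varepsilon_t$ and its own markets correctly. In every other market, it treats $x_t+v^i_t-\varepsilon_t$ as independent white noise with variance $1+c^2$.

This model has $qT$ states and the stated KLDR. Each market is tracked by a share $1/\alpha$ of agents, so $\alpha\bar E_{t-1}x_t=c\varepsilon_{t-T}$, and (1) holds.

To verify optimality, use the coordinates $(\varepsilon_t,\,x_t+v^i_t-\varepsilon_t)$, a change of variables with determinant one. The entries of a block $Y$ of length $T$ are then uncorrelated. After scaling them to unit variance, any $d$-state model has $\operatorname{Var}(Y\mid\xi_t)=I-X$ with $\operatorname{rank}X\le d$.

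Moreover, $0\preceq X\preceq\frac{c^2}{1+c^2}I$, because even the entire past explains no more than that share. Undoing the scaling, the right side of (14) is at least

$$\frac{pT-d}{2T}\log(1+c^2)=\frac{p-q}{2}\log(1+c^2).$$

Since $\int\log\det g=0$, each group's model attains this bound. ∎

## References

Adam, K. (2005). Learning to forecast and cyclical behavior of output and inflation. *Macroeconomic Dynamics* 9.

Adamjan, V., D. Arov, and M. Krein (1971). Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur–Takagi problem. *Mathematics of the USSR-Sbornik* 15.

Arthur, W. B. (1994). Inductive reasoning and bounded rationality. *American Economic Review* 84.

Baratchart, L., A. Borichev, S. Chevillard, C. Coiffard Marre, and R. Zarouf (2026). Lower bounds in $H^2$-rational approximation to Blaschke products. arXiv:2603.16295.

Branch, W., and G. Evans (2006). Intrinsic heterogeneity in expectation formation. *Journal of Economic Theory* 127.

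Branch, W., B. McGough, and M. Zhu (2022). Statistical sunspots. *Theoretical Economics* 17.

Chahrour, R., and K. Jurado (2024). Revisiting the forecasts of others. Working paper.

Clark, D. (1972). One dimensional perturbations of restricted shifts. *Journal d'Analyse Mathématique* 25.

Glover, K. (1984). All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds. *International Journal of Control* 39.

Krusell, P., and A. Smith (1998). Income and wealth heterogeneity in the macroeconomy. *Journal of Political Economy* 106.

Latham, G., and B. D. O. Anderson (1985). Frequency-weighted optimal Hankel-norm approximation of stable transfer functions. *Systems & Control Letters* 5.

Marcet, A., and T. Sargent (1989). Convergence of least-squares learning in environments with hidden state variables and private information. *Journal of Political Economy* 97.

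Molavi, P. (2019). Macroeconomics with learning and misspecification: A general theory and applications. Working paper.

Molavi, P. (2022). Simple models and biased forecasts. arXiv:2202.06921, as revised.

Moll, B. (2025). The trouble with rational expectations in heterogeneous agent models: A challenge for macroeconomics. arXiv:2508.20571.

Muth, J. (1961). Rational expectations and the theory of price movements. *Econometrica* 29.

Onatski, A. (2006). Winding number criterion for existence and uniqueness of equilibrium in linear rational expectations models. *Journal of Economic Dynamics and Control* 30.

Sargent, T. (1991). Equilibrium with signal extraction from endogenous variables. *Journal of Economic Dynamics and Control* 15.

Schaab, A., and S. Scheidegger (2026). Equilibrium world models. arXiv:2606.23463.

Shiller, R. (1981). Do stock prices move too much to be justified by subsequent changes in dividends? *American Economic Review* 71.

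Townsend, R. (1983). Forecasting the forecasts of others. *Journal of Political Economy* 91.
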